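\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,pifont,tikz}

\newcommand{\cmark}{\text{\ding{51}}}
\newcommand{\xmark}{\text{\ding{55}}}
\newcommand{\Sch}[1]{\mathfrak{S}_{\mathit{#1}}}
\newcommand{\obs}[1]{\mathit{#1}}
\newcommand{\Pmin}[1]{\mathrm{P}^{\mathit{#1}}_{\min}}
\newcommand{\Pmax}[1]{\mathrm{P}^{\mathit{#1}}_{\max}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\All}{\mathsf{all}}
\newcommand{\Fin}{\mathsf{fin}}
\newcommand{\ZF}{\mathsf{zf}}
\newcommand{\test}[1]{\mathsf{T}_{#1}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Exact Hierarchy of Scheduler Classes\\for Stochastic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A scheduler for a stochastic automaton may observe any combination of history, clock values, global time, expiration times and expiration order.
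D'Argenio, Gerhold, Hartmanns and Sedwards compared eighteen such classes with respect to reachability.
We determine the relationship between every pair of combinations: for all automata, for finite automata, and for automata without Zeno schedulers.
The three hierarchies differ, and they correct four published relationships.
In particular, memoryless schedulers that see the whole state do not suffice for minimum probabilities when time must diverge, but they do once they also see the global time.
Whenever one class fails to dominate another, an automaton with two clocks gives them minimum probabilities $1$ and $0$.
Finally, we characterise exactly which vectors of optimal probabilities a single automaton can assign to the classes.
\end{abstract}

\section{Introduction}

Models of dependable and real-time systems often need delays that are not exponentially distributed, together with choices that are left open.
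Stochastic automata (SA~\cite{DK05}) provide both.
The open choices are resolved by a \emph{scheduler}, and the probability of reaching a goal depends on what the scheduler may observe.
A verification method that optimises over too small a class of schedulers gives unsound bounds.
A controller taken from too large a class may be impossible to implement.

D'Argenio, Gerhold, Hartmanns and Sedwards~\cite{DGHS18} began the systematic comparison of these classes.
They consider schedulers with and without history, with access to clock values or global time, and with access to expiration times or their order.
They give one hierarchy for the \emph{classic} schedulers, which have information about future expirations, and one for the \emph{non-prophetic} schedulers, which do not.
Many pairs of classes are not compared, and the separating examples have gaps of at most~$\frac12$.
We know of no later refinement.
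The central equivalence of~\cite{DGHS18}, between memoryless and history-dependent schedulers with complete information, is still invoked in recent work on SA model checking~\cite{DHP26}.

We solve the comparison problem for all $32$ combinations of these observations (Sect.~\ref{sec:classes}).
They form $16$ classes of different power, ordered by inclusion of suitably closed sets of observations.
On finite SA exactly one class gains additional dominance relations, and on SA without Zeno schedulers that class becomes optimal (Theorem~\ref{thm:order}).
Every separation has the largest possible gap.
Moreover, the hierarchy is the only constraint on minimum probabilities: every assignment of numbers that respects it is realised by one SA.
We characterise the maxima as well (Theorem~\ref{thm:vectors}).
The hierarchies stay the same if all delays are required to have densities (Corollary~\ref{cor:cont}).

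Our results contradict four statements of~\cite{DGHS18}, which we number as in its arXiv version.
Its Prop.~4, the equivalence just mentioned, and the second half of its Prop.~6 fail for minimum probabilities under the non-Zeno requirement imposed there.
Both are true for maxima, and for SA without Zeno schedulers.
The first half of its Prop.~11 and the second half of its Prop.~14 rank clock values above global time for memoryless schedulers.
These observations are in fact incomparable, even on finite SA without Zeno schedulers.

\smallskip\noindent\textbf{Other related work.}
Prophetic scheduling is discussed in~\cite{BD04,HHK16}, and the expiration order is used in~\cite{BBD03}.
Time divergence resembles a B\"uchi objective.
In countable Markov decision processes (MDP), near-optimal B\"uchi strategies need infinite memory~\cite{KMSW17}, and a step counter alone is not enough~\cite{KMST19}.
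Our test $\test8$ is the ladder of~\cite{KMSW17} (see~\cite[Fig.~1a]{KMST19}), and Proposition~\ref{prop:zeno} produces its effect with finitely many locations.
Reward counters, the analogue of global time, are studied for countable MDP in~\cite{MM22}.
Time divergence also creates memory requirements in probabilistic timed automata~\cite{Spr26}.
Our positive results use three classical techniques: fixing a strategy on larger and larger sets, due to Ornstein~\cite{Orn69} (see Frid~\cite{Fri70} for Borel spaces), occupation measures~\cite{Alt99,LTB22}, and greedy strategies for negative dynamic programming~\cite{Str66}.
We prove the versions we need, since they must preserve time divergence.
Checking a scheduler's guess by a race between clocks is the idea behind the examples of~\cite{DGHS18}.

\section{Preliminaries}

We use the model of~\cite{DGHS18}.
All functions on uncountable spaces are Borel measurable.

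\subsubsection{Stochastic Automata.}
An SA has a countable set of locations, one of them initial, a finite set of clocks and a finite alphabet.
Each clock $c$ has a probability measure $F(c)$ on $[0,\infty)$.
An edge out of a location consists of a guard set of clocks, a label, a restart set of clocks, and a distribution over target locations.
Different edges out of the same location have different labels.
The SA is \emph{finite} if it has finitely many locations.

\subsubsection{Semantics of Stochastic Automata.}
A state $\tuple{\ell,v,e}$ consists of a location, the clock values $v$ and the expiration times $e$.
Initially $v=e=\mathbf 0$.
The \emph{residual} of clock $c$ is $r(c)=e(c)-v(c)$, and $c$ is \emph{expired} if $r(c)\le0$.
An edge is enabled if all clocks in its guard are expired.

If some edge is enabled, one of the enabled edges is taken at once (a \emph{jump}).
The target location is sampled, and each restarted clock $c$ gets $v(c)=0$ and an independent sample $e(c)\sim F(c)$.
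Otherwise the state is \emph{waiting}.
Its only transition is a \emph{delay}, labelled with its length, which advances all clock values until an edge becomes enabled.
A location without edges is \emph{idle}: it performs delays of length $1$ forever.
The locations $\cmark$ and $\xmark$ are idle unless we say otherwise.

A scheduler $\pi$ maps each finite path that ends in a non-waiting state to a distribution over the enabled edges.
It induces a measure $\PP_\pi$ on runs.
It is \emph{non-Zeno} if the sum of the delays is almost surely (a.s.) infinite.
An SA is \emph{Zeno-free} if all of its schedulers are non-Zeno.
For a set $G$ of goal locations, $\lozenge G$ is the event of visiting $G$, and $\neg\lozenge G$ is its complement.

\section{Classes of Schedulers}
\label{sec:classes}

We use five letters for observations.
Besides $v$ and $e$, these are the global time $t$ (the sum of the delays so far), the expiration order $o$ (the relation $<$, $=$ or $>$ between each pair of residuals), and the history $h$.

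\begin{definition}
Let $I\subseteq\{h,v,t,e,o\}$.
The \emph{view} at a point of a run consists of the location, the enabled edges, and those of $v,t,e,o$ that belong to $I$.
The class $\Sch I$ contains the non-Zeno schedulers that depend only on the current view if $h\notin I$, and only on the sequence of all views and transition labels so far if $h\in I$.
For a given SA and goal set $G$,
\[
\Pmin I=\inf_{\pi\in\Sch I}\PP_\pi(\lozenge G),\qquad
\Pmax I=\sup_{\pi\in\Sch I}\PP_\pi(\lozenge G),
\]
with $\inf\varnothing=1$ and $\sup\varnothing=0$.
\end{definition}
We write sets of letters as words, and $\top=\obs{hvteo}$.
The classes $\mathfrak S^{\mathit{ml}}_{\ell,I}$ and $\mathfrak S^{\mathit{hist}}_{\ell,I}$ of~\cite{DGHS18} are $\Sch I$ and $\mathfrak S_{I\cup\{h\}}$.
A class is non-prophetic if $I\subseteq\obs{hvt}$.
As in~\cite{DGHS18}, schedulers may randomise and must choose enabled edges, which is why the view contains these edges.
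Our separations do not rely on this convention: their choices arise only in locations where all guards are empty.

\begin{definition}
The \emph{closure} $\bar I$ is the least superset of $I$ that respects the rules
\[
\text{\upshape(R1)}\ \ h\Rightarrow v,t,\qquad
\text{\upshape(R2)}\ \ v,e\Rightarrow o,\qquad
\text{\upshape(R3)}\ \ v,t,e\Rightarrow h .
\]
\end{definition}
Rules (R1) and (R2) add no information.
The locations and labels of a path determine all delays and restarts, hence $v$ and $t$~\cite[Prop.~1]{DGHS18}, and $o$ is a function of $e-v$.
Rule (R3) is justified by Proposition~\ref{prop:time} below.
There are $16$ closed sets, shown in Fig.~\ref{fig:hasse}.

\section{The Power of Schedulers}

We write $\All$, $\Fin$ and $\ZF$ for the families of all SA, finite SA and Zeno-free SA.
Class $\Sch I$ \emph{dominates} $\Sch J$ on a family $\FF$ if $\Pmin I\le\Pmin J$ and $\Pmax I\ge\Pmax J$ for every SA in $\FF$ and every goal set.
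On $\All$, this is the relation $\succcurlyeq$ of~\cite{DGHS18}.
For closed sets $I$ and $J$, define
\begin{align*}
I\sqsupseteq_\All J&\iff I\supseteq J,\\
I\sqsupseteq_\Fin J&\iff I\supseteq J\ \text{ or }\ (I=\obs{veo}\text{ and }J\subseteq\obs{hvt}),\\
I\sqsupseteq_\ZF J&\iff I\supseteq J\ \text{ or }\ I=\obs{veo}.
\end{align*}

\begin{theorem}\label{thm:order}
For every $I$, the classes $\Sch I$ and $\mathfrak S_{\bar I}$ dominate each other on all SA.
Let $\FF\in\{\All,\Fin,\ZF\}$, and let $I,J$ be closed.
If $I\sqsupseteq_\FF J$, then $\Sch I$ dominates $\Sch J$ on $\FF$.
Otherwise some SA in $\FF$ with two clocks has $\Pmin I=1$ and $\Pmin J=0$.
\end{theorem}
One clock is not enough, because $o$ is then constant.

\begin{theorem}\label{thm:vectors}
Let $\FF\in\{\All,\Fin,\ZF\}$, and let $f$ map the closed sets to $[0,1]$.
\begin{enumerate}
\item[(a)] Some SA in $\FF$ with some goal set has $\Pmin I=f(I)$ for all closed $I$ if and only if $I\sqsupseteq_\FF J$ implies $f(I)\le f(J)$.
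\item[(b)] Some SA in $\FF$ with some goal set has $\Pmax I=f(I)$ for all closed $I$ if and only if $I\sqsupseteq_\ZF J$ implies $f(I)\ge f(J)$ and, in case $\FF=\ZF$, the function $f$ is zero everywhere or nowhere.
\end{enumerate}
\end{theorem}

\begin{figure}[t]
\begin{minipage}[b]{0.58\textwidth}
\centering
\begin{tikzpicture}[x=0.75cm,y=0.9cm,every node/.style={inner sep=2pt,font=\small}]
\node (z) at (0,0) {$\varnothing$};
\node (v) at (-3,1) {$v$}; \node (t) at (-1,1) {$t$};
\node (o) at (1,1) {$o$}; \node (e) at (3,1) {$e$};
\node (vt) at (-4,2) {$\obs{vt}$}; \node (vo) at (-2,2) {$\obs{vo}$};
\node (tto) at (0,2) {$\obs{to}$}; \node (te) at (2,2) {$\obs{te}$};
\node (eo) at (4,2) {$\obs{eo}$};
\node (hvt) at (-4,3) {$\obs{hvt}$}; \node (vto) at (-1.6,3) {$\obs{vto}$};
\node (teo) at (4,3) {$\obs{teo}$};
\node (hvto) at (-3,4) {$\obs{hvto}$}; \node (veo) at (1,4) {$\obs{veo}$};
\node (all) at (0,5) {$\top$};
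\foreach \a/\b in {z/v,z/t,z/o,z/e,v/vt,v/vo,t/vt,t/tto,t/te,o/vo,o/tto,o/eo,e/te,e/eo,vt/hvt,vt/vto,vo/vto,vo/veo,tto/vto,tto/teo,te/teo,eo/teo,eo/veo,hvt/hvto,vto/hvto,hvto/all,veo/all,teo/all}
  \draw (\a) -- (\b);
\draw[dashed,thick] (hvt) -- (veo);
\end{tikzpicture}
\caption{The hierarchy, with stronger classes higher. The dashed line is added on finite SA. On Zeno-free SA, $\obs{veo}$ merges with $\top$.}
\label{fig:hasse}
\end{minipage}\hfill
\begin{minipage}[b]{0.39\textwidth}
\centering
\begin{tikzpicture}[every node/.style={font=\scriptsize},loc/.style={draw,circle,thick,minimum size=5mm,inner sep=0pt}]
\node[loc] (l0) at (0,0) {$\ell_0$};
\node[loc] (l1) at (0,-1.2) {$\ell_1$};
\node[loc] (l2) at (0,-2.5) {$\ell_2$};
\node[loc] (l3) at (-1.9,-2.5) {$\ell_3$};
\node[loc] (no) at (0,-3.6) {$\xmark$};
\draw[->] (0,0.6) -- (l0);
\draw[->] (l0) -- node[right] {$\mathrm R(x,y)$} (l1);
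\draw[->] (l1) edge[loop left] node {$\mathrm R(x)$} (l1);
\draw[->] (l1) edge[loop right] node {$\mathrm R(y)$} (l1);
\draw[->] (l1) -- node[right] {$\mathsf{go},\mathrm R(y)$} (l2);
\draw[->] (l2) -- node[above] {$\{x\}$} (l3);
\draw[->] (l2) -- node[right] {$\{y\}$} (no);
\draw[->] (l3) |- node[above,pos=0.75] {$\{y\}$} (l0);
\end{tikzpicture}
\caption{SA $M_Z$. Both clocks are uniform on $(0,1)$. $\mathrm R$ marks restarts, and omitted guards are empty.}
\label{fig:MZ}
\end{minipage}
\end{figure}

We prove the dominance results in Sects.~\ref{sec:classic} and~\ref{sec:nonproph}, build the separating automata in Sect.~\ref{sec:tests}, and derive both theorems in Sect.~\ref{sec:complete}.

\subsection{The Top of the Classic Hierarchy}
\label{sec:classic}

The class $\Sch{veo}$ consists of all non-Zeno memoryless schedulers with complete state information.
We first show that it can be as far from optimal as possible.

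\begin{proposition}\label{prop:zeno}
For the SA $M_Z$ of Fig.~\ref{fig:MZ} and $G=\{\xmark\}$, we have $\Pmin{veo}=1$ and $\Pmin{te}=\Pmin{to}=0$.
\end{proposition}
\begin{proof}
A \emph{round} starts with the edge out of $\ell_0$.
If $\mathsf{go}$ is taken, then $v(x)=0$ and $y$ is sampled afresh, so the round ends in $\xmark$ with probability $e(x)$.
If it does not end in $\xmark$, its duration is the new sample of $y$.

Each round starts by restarting both clocks, so a scheduler in $\Sch{veo}$ behaves in the same way in every round.
Being non-Zeno, it takes $\mathsf{go}$ a.s.
Since $e(x)>0$ a.s., each round ends in $\xmark$ with the same positive probability.
Hence $\xmark$ is reached a.s.

Let $\eps\in(0,1)$.
Both $\Sch{te}$ and $\Sch{to}$ can take $\mathsf{go}$ a.s.\ while keeping the risk of a round that starts at time $t$ at most $\eps\exp(-t)$.
In $\Sch{te}$, restart $x$ until $e(x)\le\eps\exp(-t)$, and then take $\mathsf{go}$.

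In $\Sch{to}$, let $p=(\eps\exp(-t)/2)^2$.
If $r(x)<r(y)$, take $\mathsf{go}$ with probability $p$ and restart $y$ with probability $1-p$.
Otherwise restart $x$.
The smaller of $e(x)$ and $e(y)$ is always the least sample of the round, and each new least sample belongs to the other clock.
If the round went on forever, $x$ would a.s.\ hold the least sample infinitely often, so $\mathsf{go}$ is taken a.s.
It is taken in the first $n$ steps with probability at most $np$.
Otherwise $e(x)$ is then at most the minimum of the first $n$ samples.
The risk is thus at most $np+1/(n+1)$, which is at most $2\sqrt p$ for $n=\lfloor p^{-1/2}\rfloor$.

If $n$ rounds are completed, the time is a sum of $n$ independent uniform samples.
So both schedulers are non-Zeno, and they reach $\xmark$ with probability at most $\eps\sum_{n\ge0}(1-\exp(-1))^n<3\eps$.
\qed
\end{proof}

For the positive results, an \emph{MDP} has a standard Borel state space with an initial state $s_0$, a finite set of actions, non-empty sets $A(s)$ of available actions, a transition kernel $P(s,a,\cdot)$, and step durations $d(s,s')\ge0$.
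Let $T_n$ be the total duration of the first $n$ steps, and $T=\lim_n T_n$.
Schedulers of an MDP are not assumed to be non-Zeno unless we say so.
The semantics of an SA is such an MDP.
Put $\varphi_0=1$ and
\[
\varphi_{n+1}(s)=\min_{a\in A(s)}\int\exp(-d(s,s'))\,\varphi_n(s')\,P(s,a,\mathrm ds').
\]
By backward induction, $\varphi_n(s)$ is the minimum of $\EE[\exp(-T_n)]$ over the schedulers started in $s$.
So the $\varphi_n$ decrease to a Borel function $\varphi$, which is the infimum of $\EE[\exp(-T)]$.
We call the MDP \emph{live} if $\varphi=0$ everywhere.

\begin{lemma}\label{lem:prune}
Let $\pi$ be a non-Zeno scheduler of an MDP.
By deleting states and available actions, one obtains a live MDP with the same initial state in which $\pi$ stays a.s.
\end{lemma}
\begin{proof}
Let $\lambda=\sum_{n\ge0}2^{-n-1}\,\PP_\pi((s_n,a_n)\in\cdot)$, with state marginal $\bar\lambda$.
Write $\lambda(\mathrm ds,a)=p_a(s)\bar\lambda(\mathrm ds)$, where $(p_a(s))_a$ is a distribution on $A(s)$.
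Keep action $a$ at $s$ if and only if $p_a(s)>0$.
Then $\pi$ a.s.\ uses only kept actions.
Compute $\varphi$ for these actions.
After almost every history, the continuation of $\pi$ is non-Zeno, so $Z_0=\{\varphi=0\}$ has full $\bar\lambda$-measure.

Let $Z_{k+1}$ be the set of $s\in Z_k$ such that $P(s,a,Z_k)=1$ for all kept $a$.
Since $\int P(s,a,\cdot)\,\mathrm d\lambda\le2\bar\lambda$, every $Z_k$ has full measure by induction.
So does $Z=\bigcap_kZ_k$, which therefore contains $s_0$.
The set $Z$ is closed under the kept actions, and we restrict the MDP to it.
\qed
\end{proof}

For a scheduler and a stopping time $\tau$, let $\bar\rho(B)$ be the expected number of indices $n<\tau$ with $s_n\in B$.
Let $\kappa(B)=\PP(\tau<\infty,\ s_\tau\in B)$.

\begin{lemma}\label{lem:occ}
If $\bar\rho$ is $\sigma$-finite, then there are a memoryless scheduler and a randomised stopping time $\tau'$ whose corresponding measures satisfy $\bar\rho'\le\bar\rho$ and $\kappa'\le\kappa$.
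\end{lemma}
\begin{proof}
Let $\rho$ count state--action pairs before $\tau$, so that $\bar\rho$ is its marginal.
Then $\nu:=\bar\rho+\kappa=\delta_{s_0}+\rho P$.
Choose a memoryless $\sigma$ with $\rho(\mathrm ds,a)=\sigma(s)(a)\bar\rho(\mathrm ds)$, let $P^\sigma$ be its kernel, and let $q=\mathrm d\bar\rho/\mathrm d\nu$.
Run $\sigma$ and, on arrival in $s$, stop with probability $1-q(s)$.
This defines $\tau'$.
Let $\nu_n$ count the visits at indices up to $\min(n,\tau')$.
Then $\nu_0=\delta_{s_0}\le\nu$, and by induction
\[
\nu_{n+1}=\delta_{s_0}+(q\nu_n)P^\sigma\le\delta_{s_0}+\bar\rho P^\sigma=\nu .
\]
Hence $\bar\rho'\le q\nu=\bar\rho$ and $\kappa'\le(1-q)\nu=\kappa$.
\qed
\end{proof}
If $\tau$ is bounded, then $\bar\rho'$ is finite.
So $\tau'<\infty$ a.s., and $\kappa'=\kappa$ because both are probability measures.
Taking for $\tau$ a truncated hitting time gives:
\begin{itemize}
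\item[($*$)] \emph{Memoryless schedulers approach the supremum, over all schedulers, of the probability of reaching a Borel set from $s_0$.}
\end{itemize}

To \emph{freeze} a memoryless scheduler $\sigma$ on a Borel set $K$ means to replace the actions at each $s\in K$ by a single action with kernel $P^\sigma(s,\cdot)$.
The memoryless schedulers of the result correspond to the memoryless schedulers of the original MDP that agree with $\sigma$ on $K$.

\begin{lemma}\label{lem:freeze}
Let $\MM'$, with function $\varphi'$, arise from a live MDP $\MM$ by freezing on $K$.
If $\varphi'\le1-c$ on $K$ for some $c>0$, then $\MM'$ is live.
\end{lemma}
\begin{proof}
Fix $s$, and take a scheduler of $\MM$ and an $N$ such that $\EE[\exp(-T_N)]\le c/2$ from $s$.
In $\MM'$, follow it until $K$ is visited or $N$ steps have passed.
Then play optimally for $L$ further steps.
Letting $L\to\infty$ gives $\varphi'(s)\le(1-c)+c/2$, so $\sup\varphi'<1$.
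Concatenating optimal schedulers of $\MM'$ for $n$ and $L$ steps, and letting $L\to\infty$, gives $\varphi'\le\varphi'_n\cdot\sup\varphi'$.
Hence $\varphi'\le\varphi'\cdot\sup\varphi'$, and $\varphi'=0$.
\qed
\end{proof}

\begin{lemma}\label{lem:live}
Let $\MM$ be live.
\begin{enumerate}
\item[(a)] For every memoryless $\sigma$, every $N\ge1$ and every $\eta\in(0,1)$, some freezing $\MM'$ of $\MM$ is live and has the following property.
Under every scheduler of $\MM'$, the law of $(s_0,\dots,s_N)$ is within total variation distance $\eta$ of its law under $\sigma$.
\item[(b)] $\MM$ has a memoryless non-Zeno scheduler.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\sigma'$ follow $\sigma$ with probability $1-\eta/(2N)$ and choose uniformly otherwise.
It gives every available action a probability of at least some $\gamma>0$.
The sets $K_L=\{\varphi_L\le\frac12\}$ increase to the whole state space.
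Choose $L$ such that, under $\sigma'$, all of $s_0,\dots,s_N$ lie in $K_L$ with probability at least $1-\eta/2$.
Freeze $\sigma'$ on $K_L$.
The bound on the distance follows.
Induction on the defining recursion gives $1-\varphi'_j\ge\gamma^j(1-\varphi_j)$ everywhere.
So $\varphi'\le1-\gamma^L/2$ on $K_L$, and Lemma~\ref{lem:freeze} applies.

(b) We construct live MDP $\MM=\MM_1,\MM_2,\dots$, each a freezing of the previous one.
Given $\MM_{k-1}$, divert each step to a new sink with probability $1-\exp(-d(s,s'))$.
The sink is then reached with probability $1-\EE[\exp(-T)]$.
By liveness and ($*$), some memoryless scheduler of $\MM_{k-1}$ has $\EE[\exp(-T_N)]<1/k$ for some $N$.
Part~(a) with $\eta=1/k$ gives $\MM_k$, all of whose schedulers satisfy $\EE[\exp(-T)]\le2/k$.

A frozen state keeps its distribution at all later stages.
Let $\sigma$ use that distribution at the states that are ever frozen, and choose uniformly at the others.
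It is a scheduler of every $\MM_k$, so $\EE_\sigma[\exp(-T)]=0$.
\qed
\end{proof}

Memory is never needed for maxima:

\begin{proposition}\label{prop:max}
Every SA has $\Pmax{veo}=\Pmax\top$.
\end{proposition}
\begin{proof}
Let $\pi\in\Sch\top$ and $\eps\in(0,1)$.
Pass to the live MDP of Lemma~\ref{lem:prune}.
By ($*$), some memoryless $\sigma$ reaches $G$ within some number $N$ of steps with probability at least $\PP_\pi(\lozenge G)-\eps$.
Apply Lemma~\ref{lem:live}(a) with $\eta=\eps$, and then Lemma~\ref{lem:live}(b) to the resulting MDP.
This gives a memoryless non-Zeno scheduler that reaches $G$ with probability at least $\PP_\pi(\lozenge G)-2\eps$.
Extend it arbitrarily to the deleted states.
\qed
\end{proof}

For minima, the global time is all the memory that is needed:

\begin{proposition}\label{prop:time}
Every SA has $\Pmin{vte}=\Pmin\top$ and $\Pmax{vte}=\Pmax\top$.
\end{proposition}
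\begin{proof}
The maxima agree by Proposition~\ref{prop:max}.
For the minima, add $t$ to the state, so that $\Sch{vte}$ consists of the memoryless non-Zeno schedulers.
Let $\pi\in\Sch\top$ and $\eps\in(0,1)$, and pass to the live MDP of Lemma~\ref{lem:prune}.

Choose $N_1<N_2<\dots$ with $\PP_\pi(T_{N_k}\le k)\le\eps2^{-k}$.
Let $\tau$ be the first $n$ such that $s_n$ is a goal state, or $n=N_k$ and $T_n\le k$ for some $k$.
Then $\PP_\pi(\tau<\infty)\le\PP_\pi(\lozenge G)+\eps$.
The measure $\bar\rho$ vanishes on the goal states, and $\bar\rho(\{t\le k\})\le N_k$.
Take a memoryless $\sigma$ and $\tau'$ from Lemma~\ref{lem:occ}.
Almost every run with $\tau'=\infty$ avoids $G$ and visits each set $\{t\le k\}$ only finitely often.
Therefore
\[
\PP_\sigma(\neg\lozenge G,\ T=\infty)\ge1-\PP_\pi(\lozenge G)-\eps .
\]

It remains to make $\sigma$ non-Zeno.
Let $K$ be the set of states from which $\sigma$ achieves $T=\infty$ with probability at least $\eps$, and freeze $\sigma$ on $K$.
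As $\sigma$ is still a scheduler of the result, $\varphi'\le1-\eps$ on $K$.
Lemmas~\ref{lem:freeze} and~\ref{lem:live}(b) give a memoryless non-Zeno scheduler $\sigma^*$ that agrees with $\sigma$ on $K$.
By the strong Markov property, the runs that visit the complement of $K$ and have $T=\infty$ have probability at most $\eps$ under $\sigma$.
The two schedulers induce the same measure on the runs that stay in $K$.
Hence $\PP_{\sigma^*}(\lozenge G)\le\PP_\pi(\lozenge G)+2\eps$.
\qed
\end{proof}

Without Zeno schedulers, the classical greedy argument~\cite{Str66} applies:

\begin{proposition}\label{prop:zf}
Every Zeno-free SA has $\Pmin{veo}=\Pmin\top$.
\end{proposition}
\begin{proof}
Let $g_n(s)$ be the least probability of reaching $G$ from $s$ within $n$ steps, and let $g$ be the increasing limit of the $g_n$.
Then $g(s_0)\le\Pmin\top$.
Since $A(s)$ is finite, $g(s)=\min_a\int g\,\mathrm dP(s,a,\cdot)$ at non-goal states.
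Let $\sigma$ choose the first minimising action.
By induction on $n$, it reaches $G$ from $s$ within $n$ steps with probability at most $g(s)$.
It is memoryless, and it is non-Zeno by assumption.
\qed
\end{proof}

\subsection{Non-Prophetic Schedulers on Finite Automata}
\label{sec:nonproph}

The schedulers of Proposition~\ref{prop:zeno} use prophecy to reduce their risk in zero time.
With finitely many locations, this use of prophecy is unavoidable.

\begin{proposition}\label{prop:fin}
Every finite SA has $\Pmin{veo}\le\Pmin{hvt}$.
\end{proposition}
\begin{proof}
\emph{Step 1: an MDP without expiration times.}
Project each state to $\tuple{\ell,v,X}$, where $X$ is the set of expired clocks.
Consider a scheduler that depends only on the projected history, as those in $\Sch{hvt}$ do.
We claim that, given this history, the values $e(c)$ for $c\notin X$ are independent, each with law $F(c)$ conditioned on $(v(c),\infty)$.

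A jump preserves this property, since it reveals only which of the fresh samples are zero.
For a delay, fix $X'\supseteq X$.
Let $u$ be the time until some guard contained in $X'$ is fully expired, or $u=1$ in an idle location.
It depends only on the $e(c)$ with $c\in X'\setminus X$.
The delay leads to $X'$ exactly if $u$ is finite, these clocks expire within time $u$, and $e(c)>v(c)+u$ for all $c\notin X'$.
Its length is then $u$.
Conditioning on this outcome and on $u$ preserves the claimed product form.

So the projected process is an MDP $\MM^\circ$, on the triples for which the conditional laws are defined.
Its memoryless non-Zeno schedulers yield members of $\Sch{veo}$.

\smallskip\noindent\emph{Step 2: in $\MM^\circ$, almost every run with infinitely many delays has $T=\infty$.}
A clock that always samples $0$ is always expired.
Choose $\delta\in(0,1]$ such that $F(c)((2\delta,\infty))>0$ for all other clocks, and let $q>0$ be the product of these probabilities.
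At a delay, with conditional probability at least $q$, every $c\notin X$ with $v(c)\le\delta$ has $e(c)>2\delta$.
In that case the delay has length at least $\delta$, or some $c\notin X$ with $v(c)>\delta$ expires during it.
By L\'evy's conditional Borel--Cantelli lemma~\cite[12.15]{Wil91}, one of these two events occurs infinitely often on almost every run with infinitely many delays.
A clock expires at most once per restart, so either event forces $T=\infty$.

\smallskip\noindent\emph{Step 3: the scheduler.}
Let $\pi\in\Sch{hvt}$, and restrict $\MM^\circ$ to a live MDP by Lemma~\ref{lem:prune}.
Let $D(s)$ be the set of states reachable from $s$ with positive probability by zero or more jumps.
Jumps only change $\ell$ and $X$ and set clock values to zero, so $D(s)$ is finite.
By liveness, it contains a waiting state.

For a Borel function $f$ with values in $[0,1]$, consider the following problem on the finite MDP $D(s)$.
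The run stops at the first goal state or waiting state.
It earns $\int f\,\mathrm dP(s',\cdot)$ if it stops at a non-goal waiting state $s'$, and $0$ in all other cases.
Let $\Phi f(s)$ be the maximal expected reward from $s$.
Such a finite problem satisfies the Bellman equation and has a memoryless deterministic scheduler that is optimal from every state~\cite[Ch.~7]{Put94}.
The function $\Phi f$ is Borel, as the limit of the finite-horizon values.
It is monotone in $f$, and $\Phi f(s)$ is continuous in the finitely many rewards.

Hence the functions $\Phi^k1$ decrease to a function $V$ with $\Phi V=V$.
By induction, $\Phi^k1$ bounds the probability, under any scheduler, of taking $k$ delays before visiting $G$.
As $\pi$ a.s.\ takes infinitely many delays, $V(s_0)\ge\PP_\pi(\neg\lozenge G)$.
Moreover, $V=0$ at goal states, and $V(s)=\max_a\int V\,\mathrm dP(s,a,\cdot)$ at all others.

Let $\sigma$ choose uniformly among the maximising actions at non-goal states, and among all available actions at goal states.
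Under $\sigma$, the process $V(s_n)$ stopped at $G$ is a martingale.
Thus $\PP_\sigma(\neg\lozenge G)\ge V(s_0)$.

Finally, we show that from every $s$ the scheduler $\sigma$ reaches a waiting state with positive probability.
If $V(s)>0$, an optimal memoryless scheduler for $\Phi V$ does so without visiting $G$, and it uses only maximising actions.
If $V(s)=0$, then $\sigma$ gives positive probability to all available actions at $s$.
In that case, follow a path to a waiting state until it ends or meets a state with $V>0$.
Since $D(s)$ is finite, a waiting state is in fact reached a.s.
So there are a.s.\ infinitely many delays, and $\sigma$ is non-Zeno by Step~2.
\qed
\end{proof}

\subsection{Distinguishing Automata}
\label{sec:tests}

We now build \emph{tests}, which are fragments of SA that can be played one after another.
They use a clock $w$ that always samples $1$, and a clock $x$ that samples $\frac83$ (\emph{short}) or $\frac{14}3$ (\emph{long}), each with probability $\frac12$.
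A \emph{tick} $\mathsf W$ restarts $w$ and waits for it to expire.
In a \emph{watched} tick $\hat{\mathsf W}$, an additional edge guarded by $\{x\}$ records the expiration of $x$ in the location, if it has not been recorded yet.
We write $\mathsf R$ for a restart of $x$.

One play of a test is a \emph{round}, and every round starts at an even integer time.
A round of one of the tests $\test1,\dots,\test7$ of Table~\ref{tab:tests} has three phases.
\begin{enumerate}
\item \emph{Preparation.}
The listed steps create a uniformly distributed secret bit $b$.
In $\test3,\test4,\test5$, the bit is a coin toss by a probabilistic edge, and the first alternative is used if $b=0$.
In the other tests, $b=1$ means that $x$ is long.
In $\test7$, a coin $c\in\{0,1\}$ is tossed first.
The watched ticks reveal $b$ to the SA, and if $b\ne c$, the question and the check are skipped.
\item \emph{Question.}
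An edge restarts $w$ and enters a location that is the same for both values of $b$.
(In $\test1$, this edge also performs $\mathsf R$.)
There the scheduler guesses $b$ by choosing one of two edges with empty guards.
The guess is stored in the location.
\item \emph{Check.}
In $\test6$ and $\test7$, the SA first waits for $x$ and restarts it.
In all tests it then counts the number $N$ of ticks completed between the question and the expiration of $x$, with $N=0$ if $x$ is already expired.
It does so by racing an edge guarded by $\{x\}$ against an edge that is guarded by $\{w\}$ and restarts $w$.
It reads $b$ off $N$ as in the table, and moves to $\xmark$ if the guess was wrong.
\end{enumerate}
Unless $\xmark$ is reached, the SA completes any running tick, and adds another if necessary to make the number of ticks in the round even.
It can do so because it knows $b$ by then.

The residuals in the table follow directly from the preparations, and they determine $N$.
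In $\test6$ and $\test7$, the restarted clock $x$ expires $\frac83$ or $\frac{14}3$ time units after the question if $b=0$, and $\frac{10}3$ or $\frac{16}3$ after it if $b=1$.
Clock $x$ always expires at distance at least $\frac13$ from the integers, so the races have no ties.
Each of these tests has finitely many locations, and a round takes boundedly many steps and at most $12$ ticks.

\begin{table}[t]
\centering
\caption{Seven tests. The residuals $r(x)$ are those at the question, where $r(w)=1$.}
\label{tab:tests}
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{clccccc}
\hline
test & preparation & $r(x)$, $b=0$ & $r(x)$, $b=1$ & $b=1$ iff & key & blind set\\
\hline
$\test1$ & $\mathsf R$ & $\frac83$ & $\frac{14}3$ & $N=4$ & $e$ & $\obs{hvto}$\\
$\test2$ & $\mathsf R\mathsf W^2$ & $\frac23$ & $\frac83$ & $N=2$ & $o$ & $\obs{hvt}$\\
$\test3$ & $\mathsf R\mathsf W^4$ or $\mathsf W^4\mathsf R$ & $-\frac43,\frac23$ & $\frac83,\frac{14}3$ & $N>0$ & $o$ & $\obs{te}$\\
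$\test4$ & $\mathsf R\mathsf W$ or $\mathsf W\mathsf R$ & $\frac53,\frac{11}3$ & $\frac83,\frac{14}3$ & $N$ even & $v$ & $\obs{teo}$\\
$\test5$ & $\mathsf R\mathsf W$ or $\mathsf R$ & $\frac53,\frac{11}3$ & $\frac83,\frac{14}3$ & $N$ even & $t$ & $\obs{eo}$\\
$\test6$ & $\mathsf R\hat{\mathsf W}^4$ & $-\frac43$ & $\frac23$ & $N$ odd & $h$ & $\obs{vto}$\\
$\test7$ & $\mathsf W^c\mathsf R\hat{\mathsf W}^4$ & $-\frac43$ & $\frac23$ & $N$ odd & $t$ & $\obs{vo}$\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem:tests}
In each of $\test1,\dots,\test7$, a scheduler that observes the key can always guess correctly.
If $I$ is contained in the blind set, then under any scheduler in $\Sch I$, a round ends in $\xmark$ with probability at least $\frac14$, conditionally on the run before that round.
\end{lemma}
\begin{proof}
In $\test1$, the value $e(x)$ shows $b$.
In $\test2$ and $\test3$, we have $r(x)<r(w)$ if and only if $b=0$.
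In $\test4$, we have $v(x)=1-b$.
In $\test5$ and $\test7$, the parity of $t$ shows $b$.
In $\test6$, the history contains the edge that records the expiration of $x$ in this round if and only if $b=0$.

For the second claim, condition on the run before the round and on the question being asked.
The latter has probability at least $\frac12$, and $b$ remains uniform.
It suffices to show that the observations in the blind set are independent of $b$.
At the question we always have $v(w)=0$ and $e(w)=1$.
In $\test1$ and $\test2$, the locations, enabled edges and labels of the preparation do not depend on $b$, and in $\test1$ the order is $r(w)<r(x)$.
In $\test3$, $\test4$ and $\test5$, the sample $e(x)$ is independent of $b$.
In $\test3$ and $\test4$, both preparations take equally long, and in $\test4$ and $\test5$ the order is $r(w)<r(x)$.
In $\test6$ and $\test7$, we have $v(x)=4$ and $r(x)<r(w)$, and in $\test6$ the preparation always takes four ticks.
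\qed
\end{proof}

Test $\test7$ shows that $\Sch{vo}$ does not dominate $\Sch t$.
This is what refutes the statements in Props.~11 and~14 of~\cite{DGHS18}.
The seven tests suffice for every class but one:

\begin{lemma}\label{lem:cover}
Let $I,J$ be closed, with $J\not\subseteq I$ and $I\ne\obs{veo}$.
Then one of $\test1,\dots,\test7$ has its key in $J$ and a blind set that contains $I$.
\end{lemma}
\begin{proof}
Pick a letter in $J\setminus I$, other than $h$ if possible.
\begin{itemize}
\item If it is $e$, use $\test1$.
\item If it is $o$ and $e\notin I$, use $\test2$.
If it is $o$ and $e\in I$, then $v,h\notin I$ by (R2) and (R1), and we use $\test3$.
\item If it is $v$, then $h\notin I$, and we use $\test4$.
\item If it is $t$, then $h\notin I$.
As $I\ne\obs{veo}$, the set $I$ lacks $v$ or $e$.
Use $\test5$ or $\test7$, respectively.
\item If $J\setminus I=\{h\}$, then $v,t\in I$ by (R1), so $e\notin I$ by (R3).
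Use $\test6$.\qed
\end{itemize}
\end{proof}

Two further tests, both of which admit Zeno schedulers, defeat $\Sch{veo}$.

Test $\test8$ has infinitely many locations.
It restarts all clocks and enters $\ell_1$.
Each $\ell_n$ has two edges with empty guards.
One leads to $\ell_{n+1}$.
The other \emph{exits}: it leads to $\xmark$ with probability $2^{-n}$, and otherwise to two ticks that end the round.
A scheduler that observes $t$ can exit at $n=\lfloor t\rfloor+k$.
Its total risk over all rounds is then at most $2^{1-k}$.

Test $\test9$ is a finite version of $M_Z$ that keeps to the ticks.
It uses two more clocks $x',y'$, uniform on $(5,6)$.
It restarts all clocks and enters a copy of location $\ell_1$ of $M_Z$ for $x'$ and $y'$.
After $\mathsf{go}$ it spends six ticks, and during the last one it moves to $\xmark$ if $y'$ expires before $x'$.
The risk is $e(x')-5$.
As in Proposition~\ref{prop:zeno}, a scheduler that observes $t$ and one of $e,o$ can keep the risk of a round at most $\eps\exp(-t)$, and so the total risk at most $2\eps$.
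When $x'$ and $y'$ are present, we restart them on every edge into a question location.
They are then fresh and later than $x$ and $w$, so Lemma~\ref{lem:tests} remains valid.

Both $\test8$ and $\test9$ begin by restarting all clocks.
A scheduler in $\Sch{veo}$ therefore behaves in the same way in every round of such a test.
If it enters the test with positive probability, it must leave it a.s., being non-Zeno.
It then runs the same positive risk in each round.

\subsection{The Complete Hierarchy}
\label{sec:complete}

\begin{proof}[of Theorem~\ref{thm:order}]
More observations never hurt.
Rules (R1) and (R2) do not change a class, and (R3) preserves its optimal probabilities by Proposition~\ref{prop:time}.
The remaining dominance claims are Propositions~\ref{prop:max}, \ref{prop:zf} and~\ref{prop:fin}.

Now suppose that $I\not\sqsupseteq_\FF J$, and let $G=\{\xmark\}$.
If $I\ne\obs{veo}$, repeat the test of Lemma~\ref{lem:cover} forever.
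This SA is finite and Zeno-free, and Lemma~\ref{lem:tests} gives $\Pmin J=0$ and $\Pmin I=1$.
If $I=\obs{veo}$, then $\FF\ne\ZF$, and $t\in J$ by (R1).
For $\FF=\All$, repeat $\test8$ forever.
For $\FF=\Fin$, the set $J$ also contains $e$ or $o$, and we use Proposition~\ref{prop:zeno}.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:vectors}]
\emph{Necessity.}
The inequalities follow from Theorem~\ref{thm:order} and Proposition~\ref{prop:max}.
In a Zeno-free SA, the uniformly random scheduler belongs to $\Sch\varnothing$.
If the alphabet has $m$ letters, the law of its first $n$ steps is at least $m^{-n}$ times that of any other scheduler.
So $\Pmax\top>0$ implies $\Pmax\varnothing>0$.

\smallskip\noindent\emph{Sufficiency in (a).}
Let $G=\{\xmark\}$.
For closed $J$, a \emph{sweep} plays once each of $\test1,\dots,\test7$ whose key is in $J$.
If $\FF=\All$ and $t\in J$, it also plays $\test8$.
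If $\FF=\Fin$ and $J$ contains $t$ and one of $e,o$, it also plays $\test9$.
Let $M_J$ repeat the sweep forever, or go to $\cmark$ if the sweep is empty.
Then $M_J\in\FF$, and we claim that on $M_J$
\[
\Pmin I=0\ \text{ if }I\sqsupseteq_\FF J,\qquad \Pmin I=1\ \text{ otherwise.}
\]
If $I\supseteq J$, the class $\Sch I$ can answer all questions correctly and make the risk from $\test8$ or $\test9$ arbitrarily small.
If $I\not\supseteq J$ and $I\ne\obs{veo}$, Lemmas~\ref{lem:cover} and~\ref{lem:tests} give $\Pmin I=1$.
Finally, let $I=\obs{veo}$.
The sweep contains $\test8$ or $\test9$ exactly when $I\not\sqsupseteq_\FF J$, and then $\Pmin I=1$.
Otherwise $M_J$ is Zeno-free, and Proposition~\ref{prop:zf} gives $\Pmin I=\Pmin\top=0$.

For an upward closed set $U$ of closed sets, let $M_U$ begin with a choice, among edges with empty guards, between $\xmark$ and all $M_J$ with $J\in U$.
On $M_U$ we have $\Pmin I=0$ for $I\in U$ and $\Pmin I=1$ for $I\notin U$.
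Let $\theta$ be uniform on $(0,1)$.
The set $U_\theta=\{I\mid f(I)\le\theta\}$ is upward closed and takes finitely many values.
Let an initial probabilistic edge lead to disjoint copies of the $M_U$, with probabilities $\PP(U_\theta=U)$.
Schedulers see the location, so they can be chosen separately in each copy.
Hence $\Pmin I=\PP(\theta<f(I))=f(I)$.

\smallskip\noindent\emph{Sufficiency in (b).}
Let $G=\{\cmark\}$, use only $\test1,\dots,\test7$ in the sweeps, and put $U_\theta=\{I\mid f(I)\ge\theta\}$.
This set is upward closed for $\sqsupseteq_\ZF$.

For $\FF=\ZF$, constant functions $f$ are realised without any choice, so we may assume $\eps=\min f\in(0,1)$.
Let $M_J$ go to $\cmark$ after $n$ sweeps, where $(\frac34)^n\le\eps$.
Then $\Pmax I=1$ if $I\sqsupseteq_\ZF J$, using Proposition~\ref{prop:max} for $I=\obs{veo}$, and $\Pmax I\le\eps$ otherwise.
In $M_U$, replace the edge to $\xmark$ by one that leads to $\cmark$ with probability $\eps$ and to $\xmark$ otherwise.
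Now $\Pmax I$ is $1$ on $U$ and exactly $\eps$ off $U$.
Mixing as in (a), with $\theta$ uniform on $(\eps,1)$, gives $\eps+(f(I)-\eps)=f(I)$.

For $\FF\in\{\All,\Fin\}$, let $M_J$ go to $\cmark$ after one sweep, and give $\xmark$ a self-loop with empty guard.
In $M_U$, redirect the initial edge to $\xmark$ to a new idle location.
A scheduler of a class outside $U$ that entered some $M_J$ with positive probability would reach $\xmark$ with positive probability, and so be Zeno.
Thus $\Pmax I$ is $0$ off $U$, and it is $1$ on $U$ as before.
Mixing with $\theta$ uniform on $(0,1)$ gives $f$, and the SA is finite.
\qed
\end{proof}

The discrete delay measures in the tests are not what causes the separations:

\begin{corollary}\label{cor:cont}
The three dominance relations of Theorem~\ref{thm:order} are unchanged if all delay measures are required to have densities.
For every $\eps>0$, the separating SA can then be chosen with two clocks, $\Pmin J=0$ and $\Pmin I\ge1-\eps$.
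\end{corollary}
\begin{proof}
The SA $M_Z$ already has densities.
In $\test1,\dots,\test8$, add independent noise, uniform on $[0,\eta]$, to every sample of $w$ and $x$.
This does not affect the argument for $\test8$.
Play any other test only $n$ times, where $(\frac34)^n\le\eps$, and then go to $\cmark$.
Take $\eta=1/(50n)$.

Within a round, the expirations of $x$ move by less than $\frac13$ relative to the tick boundaries, so all orders and counts are as before.
At each question, $\lfloor t\rfloor$ is the number of ticks completed so far.
Hence the keys still determine $b$.
The tick lengths and the noise are independent of $b$, and the preparations for $b=0$ and $b=1$ contain equally many ticks except in $\test5$ and $\test7$.
The blind sets of these two tests do not contain $t$, that of $\test5$ does not contain $v$, and in $\test7$ the value $v(x)$ is always a sum of four tick lengths.
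So Lemma~\ref{lem:tests} holds for all $n$ rounds.
\qed
\end{proof}

\section{Conclusion}

We have determined all relationships between the scheduler classes of SA that are defined by history, clock values, global time, expiration times and expiration order.
We have also described exactly which vectors of minimum probabilities, and which vectors of maximum probabilities, these classes can have.
For verification, memoryless schedulers with complete state information suffice for maxima, and for minima on Zeno-free SA.
For minima in general, adding the global time is enough.
For planning, no class can be replaced by one that does not dominate it without risking the loss of the entire probability.

Our results concern closed SA and randomised schedulers.
Propositions~\ref{prop:zeno}, \ref{prop:max}, \ref{prop:time} and~\ref{prop:fin} use randomisation in their proofs, and we have not determined the hierarchy for deterministic schedulers.
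The exact realisations of Theorem~\ref{thm:vectors} use discrete delay measures; for measures with densities we have shown the pairwise statement of Corollary~\ref{cor:cont}.

\end{document}
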